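\documentclass[letterpaper]{jpconf}
\usepackage{iopams}

\newcommand{\defeq}{:=}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathbf{1}}
\newcommand{\trc}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Admissible preparations in the general boundary formulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probability rule of the general boundary formulation is defined only for preparations on which the amplitude map is bounded. We characterize such preparations for boundaries consisting of $n$ sites, with incoming and outgoing state spaces of finite or infinite dimension. The rule applies for all causal dynamics if and only if the preparation is a post-selected superposition of standard, temporally ordered experiments. The loss in this post-selection is bounded independently of the dimensions, and the optimal bound is $(n!)^2$ up to an exponential factor. In particular, every $n$-party process matrix can be simulated in this way with a success probability depending on $n$ alone.
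\end{abstract}


\section{Boundary preparations and standard experiments}
\label{sec:setup}

We are going to compare two notions of measurement, so we begin by defining both. In the general boundary formulation \cite{Oe:gbqft,Oe:prob} a spacetime region $M$ carries a separable Hilbert space $\cH_{\partial M}$ and a densely defined linear \emph{amplitude map} $\rho_M$ from this space to $\C$. A measurement consists of a nonzero closed subspace $\cS$, the \emph{preparation}, and a closed subspace $\cA$, the \emph{question}. With $P_\cS$ and $P_\cA$ the orthogonal projectors, Oeckl's rule \cite{Oe:prob} is
\begin{equation}
P(\cA|\cS)=\frac{|\rho_M\circ P_\cS\circ P_\cA|^2}{|\rho_M\circ P_\cS|^2},
\label{eq:rule}
\end{equation}
whenever the denominator is finite and not zero. Finiteness is a serious restriction, since $\rho_M$ is usually unbounded. It is noted in \cite{Oe:prob} that $\cS$ has to be sufficiently small, and that the preparations of standard quantum theory are. Our main result is a converse. As a preparation should make sense before the dynamics inside $M$ is known, we ask for finiteness for a whole class of dynamics.

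We take the boundary to consist of $n$ \emph{sites}. Site $k$ has an incoming state space $\cI_k$ and an outgoing state space $\cO_k$. For example, $M$ might be a disjoint union of $n$ time intervals. No temporal order of the sites is given. The space $\cH_{\partial M}=\bigotimes_k\cI_k^*\tens\cO_k$ consists of the Hilbert-Schmidt operators from $\cI=\bigotimes_k\cI_k$ to $\cO=\bigotimes_k\cO_k$.\footnote{We write $|\cdot|$ for Hilbert space norms, $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm. Inner products are linear in the second argument. Identity factors in tensor products are often omitted.} We fix ON-bases of all $\cI_k$ and $\cO_k$ and write the matrix unit $|o\rangle\langle i|$ as $i\tens o$, thereby identifying $\cI_k^*$ with $\cI_k$. Let $\cD$ be the linear span of the products of matrix units. Let $p_m$ project onto the first $m$ basis vectors of any one of these spaces, and let the cutoff $Q_m$ apply $p_m$ to all $2n$ of them.

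For a unitary evolution $U:\cI\to\cO$ the amplitude map is $\rho_U(x)=\lim_m\langle Q_mU,x\rangle$, defined where the limit exists. On rank one operators this is the transition amplitude, up to an irrelevant complex conjugation. If there is an unobserved environment, the dynamics is a quantum channel $\Phi$ with Kraus operators $K_e$, and numerator and denominator of (\ref{eq:rule}) are summed over the final states $e$ of the environment. With the cutoff in place they are
\begin{equation}
Z^m_\Phi(\cA,\cS)\defeq\sum_e|P_\cA P_\cS Q_mK_e|^2,\qquad
Z^m_\Phi(\cS)\defeq\sum_e|P_\cS Q_mK_e|^2 .
\label{eq:Z}
\end{equation}
The channel is \emph{causal}, or non-signalling, if no site can signal to the others inside $M$. That is, for every $k$ we have $\trc_{\cO_k}\circ\,\Phi=\Phi_k\circ\trc_{\cI_k}$ for a channel $\Phi_k$ of the remaining sites, which is then causal as well. Products of channels of the individual sites are causal. We call $\cS$ \emph{admissible} if for each causal $\Phi$ the sequence $Z^m_\Phi(\cS)$ is bounded.\footnote{This is the least one can ask. If $\cS$ lies in the domain of $\rho_U$, then $|P_\cS Q_mU|$ is bounded, by the uniform boundedness principle. If the vectors $P_\cS Q_mU$ converge, their limit represents $\rho_U\circ P_\cS$, and the limits of (\ref{eq:Z}) are the numerator and denominator of (\ref{eq:rule}).} We set
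\[
\nu(\cS)\defeq\sup_{\Phi\ \mathrm{causal}}\ \limsup_{m\to\infty} Z^m_\Phi(\cS).
\]

In the standard formulation, by contrast, an experiment visits the sites one after the other, keeping a memory in between. For the order $1,\dots,n$ it is given by contractions $V_0:\C\to\cI_1\tens\cR_1$, $V_k:\cO_k\tens\cR_k\to\cI_{k+1}\tens\cR_{k+1}$ and $V_n:\cO_n\tens\cR_n\to\cF$, where the $\cR_k$ and $\cF$ are Hilbert spaces. We call the linear map $\Gamma:\cD\to\cF$ given by
\begin{equation}
\Gamma(x_1\tens\cdots\tens x_n)\defeq V_n\,x_n\,V_{n-1}\cdots V_1\,x_1\,V_0
\label{eq:circuit}
\end{equation}
a \emph{circuit} of this order, and similarly for each of the $n!$ orders $\sigma$. A contraction is implemented by an isometry followed by a test, which the experiment is required to pass.

Now suppose that there are circuits $\Gamma_\sigma$ and weights $\lambda_\sigma\ge0$ with sum $\lambda$ such that
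\begin{equation}
|P_\cS x|^2\le\sum_\sigma\lambda_\sigma|\Gamma_\sigma x|^2\qquad\forall x\in\cD .
\label{eq:dom}
\end{equation}
Let a control system in the state $\sum_\sigma\sqrt{\lambda_\sigma/\lambda}\,|\sigma\rangle$ decide which circuit is run, as in the quantum switch \cite{CDPV}. Inequality (\ref{eq:dom}) says precisely that there is a contraction $L$ with
\begin{equation}
L\Big(\bigoplus_\sigma\sqrt{\lambda_\sigma/\lambda}\;\Gamma_\sigma x\Big)=\lambda^{-1/2}P_\cS x\qquad\forall x\in\cD .
\label{eq:L}
\end{equation}
Thus one further test turns the superposition of circuits into the preparation. We then call $\cS$ a \emph{post-selected superposition of circuits}. Let $\mu(\cS)\in[0,\infty]$ be the infimum of the possible $\lambda$. Finally, define integers by $c_0\defeq1$ and
\[
c_n\defeq\sum_{j\ \mathrm{odd}}{n\choose j}c_{n-j},\qquad
b_n\defeq\sum_{j\ \mathrm{odd}}{n\choose j}c_{n-j}^2 .
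\]
The first values of $b_n$ are $1,2,13,200$.

\begin{thm}
\label{thm:main}
Let the $\cI_k$ and $\cO_k$ be arbitrary separable Hilbert spaces.
\begin{itemize}
\item[(a)] A preparation $\cS$ is admissible if and only if it is a post-selected superposition of circuits. Moreover,
\[
\nu(\cS)\le\mu(\cS)\le b_n\,\nu(\cS),\qquad b_n\le 1.29^n\,(n!)^2 .
\]
\item[(b)] If $\cS$ is admissible, then $Z_\Phi(\cA,\cS)\defeq\lim_mZ^m_\Phi(\cA,\cS)$ exists for all causal $\Phi$ and all $\cA$. There is a single superposition of circuits, independent of $\Phi$ and $\cA$, in which the probability of passing all tests and then finding $\cA$ is $Z_\Phi(\cA,\cS)/(b_n\nu(\cS))$. The probability of finding $\cA$ conditional on passing is therefore (\ref{eq:rule}).
\item[(c)] For $n\ge3$ the factor $b_n$ in (a) cannot be replaced by any number smaller than $((n-2)!)^2$.
\end{itemize}
\end{thm}

Since probabilities do not exceed one, no experiment can produce $Z_\Phi(\cA,\cS)/\lambda$ for all causal $\Phi$ with $\lambda<\nu(\cS)$. The realization in (b) is thus within a factor $b_n$ of the best conceivable one. Parts (a) and (b) are proved in Section~\ref{sec:proof} and part (c) in Section~\ref{sec:lower}.

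\section{Historical remarks}

\subsection{The positive formalism}

The rule (\ref{eq:rule}) leaves three questions open:
\begin{enumerate}
\item \label{q1} Could a different rule dispense with boundedness?
\item \label{q2} Which preparations satisfy the boundedness condition?
\item \label{q3} Which experiment corresponds to a general preparation?
\end{enumerate}
Oeckl later replaced subspaces by positive operators, arriving at the \emph{positive formalism} \cite{Oe:pos,Oe:local}. In \cite{Oe:pos} the finiteness of numerator and denominator remains an assumption. Theorem~\ref{thm:main} covers this more general setting too, since the proof of (a) and (b) is unchanged if $P_\cS$ is replaced by the square root of any nonzero bounded positive operator.

Question (\ref{q1}) has a short answer through Gleason's theorem, which we give in Section~\ref{sec:gleason}. Question (\ref{q2}) arises only in infinite dimensions, and we know of no earlier characterization. Question (\ref{q3}) has been answered in finite dimensions, where any boundary condition can be obtained from a circuit by post-selection \cite{CDP,OC,Silva}. The known constructions rely on maximally entangled states, and their success probability depends on the dimension. For a process matrix $W$, Milz et al.\ \cite{Milz} attain $1/(\|W\|\dim\cI)$. This leaves nothing in the limit relevant to field theory. We use a stronger resource, the superposition of orders, and remove the dependence on the dimension. Section~\ref{sec:lower} shows that a single order cannot achieve this.

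\subsection{Processes without causal order}

A \emph{process matrix} \cite{OCB} is a positive operator which, used in place of $P_\cS$, gives denominator one for all products of channels. See \cite{Review} for a recent review. The linear constraints on process matrices were written in terms of commuting projections by Ara\'ujo et al.\ \cite{Araujo}. For two sites of finite dimension the factor $b_2=2$ follows quickly from these constraints, and we do not claim it as new. Naik \cite{Naik} obtains the corresponding bound for a two-party guessing game at the level of correlations. The number $\nu(\cS)$ is the non-signalling value of a quantum game, a quantity studied with operator algebraic methods in \cite{AJP}. For classical games, Holden and Kalai \cite{HK} compare non-signalling and sub-non-signalling strategies, with bounds depending only on the number of players.

From three sites on, the linear constraints no longer lead directly to circuits. They allow one to place a site last, but that site may still receive the output of a process without causal order on the others. Our main step is a decomposition of the identity operator which overcomes this (Section~\ref{sec:finite}). To our knowledge the dimension-independent bound for $n\ge3$, the determination of its growth and the characterization in infinite dimensions are new.

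\section{The probability rule and its domain}

\subsection{Boundedness is necessary}
\label{sec:gleason}

We first check that boundedness is not an artefact of the particular formula (\ref{eq:rule}). Here $M$ is arbitrary. We only require that what has amplitude zero does not happen, in the spirit of Geroch's notion of preclusion \cite{Geroch}.

\begin{prop}
\label{prop:gleason}
Let $\dim\cS\ge3$ and let $\rho_M$ be defined, and not identically zero, on a dense subspace $\cS^\circ\subseteq\cS$. Consider countably additive probability measures on the closed subspaces of $\cS$ that vanish on each line in $\cS^\circ$ on which $\rho_M$ vanishes. Such a measure exists if and only if $\rho_M$ is bounded on $\cS^\circ$. It is then given by (\ref{eq:rule}).
\end{prop}

To see this, recall Gleason's theorem \cite{Gleason}: on a separable Hilbert space of dimension at least three, every countably additive probability measure has the form $\cA\mapsto\trc(\tau P_\cA)$ with $\tau$ a density operator. Our requirement says that $\tau$ annihilates the kernel of $\rho_M$ in $\cS^\circ$. If $\rho_M$ is unbounded this kernel is dense, so $\tau=0$, which is impossible. If $\rho_M=\langle\xi,\cdot\rangle$ with $\xi\in\cS$, the kernel is dense in the orthogonal complement of $\xi$. The requirement then holds exactly when $\tau$ is the projector onto $\xi$. This gives $|P_\cA\xi|^2/|\xi|^2$, which is (\ref{eq:rule}).

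\subsection{A single site}
\label{sec:one}

For $n=1$ it is possible to work with unitary dynamics alone. These do not single out a direction of time, and accordingly both directions appear. The result is a translation of the noncommutative little Grothendieck inequality of Pisier and Haagerup \cite{Haagerup,Pisier}. This states that for a bounded linear map $T$ from a $C^*$-algebra to a Hilbert space there are states $f,g$ with $|Ty|^2\le\|T\|^2(f(y^*y)+g(yy^*))$ for all $y$.

\begin{prop}
\label{prop:one}
Let $n=1$ and $\cI=\cO$. The following are equivalent.
\begin{itemize}
\item[(a)] $\cS$ lies in the domain of $\rho_U$ for every unitary $U$.
\item[(b)] $\cS$ consists of trace class operators.
\item[(c)] There are positive trace class operators $a,b$ such that
\begin{equation}
|P_\cS y|^2\le|y\,a^{1/2}|^2+|b^{1/2}y|^2\qquad\forall y\in\cH_{\partial M}.
\label{eq:one}
\end{equation}
\end{itemize}
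In this case $\kappa\defeq\sup_U|\rho_U\circ P_\cS|^2$ is finite and one can take $\trc a=\trc b=\kappa$.
\end{prop}

Assume (a) and let $x\in\cS$. Every bounded operator $X$ is a linear combination of unitaries, so $\trc(X^*Q_mx)$ converges. By uniform boundedness $\sup_m\|Q_mx\|_1<\infty$, and (b) follows by lower semicontinuity of the trace norm. Assume (b). Then $\rho_U(x)=\trc(U^*x)$ on $\cS$, so $\sqrt\kappa$ is the norm of the inclusion of $\cS$ into the trace class. This is finite by the closed graph theorem. By duality $|P_\cS y|\le\sqrt\kappa\,\|y\|$, so $P_\cS$ extends to the $C^*$-algebra of compact operators. The states of this algebra are density operators, and the quoted inequality gives (c). Finally assume (c). The operators $Q_mU$ and their adjoints are contractions and converge strongly. Hence $(Q_mU)a^{1/2}$ and $b^{1/2}(Q_mU)$ converge in Hilbert-Schmidt norm. By (\ref{eq:one}) so does $P_\cS Q_mU$, which gives (a).

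The first term in (\ref{eq:one}) is, up to normalization, the circuit that starts from a purification of $a$. The second is its time reverse. So $\cS$ is a post-selected superposition of a prediction and a retrodiction, of the kind considered in \cite{CL}.

\section{Admissible preparations as superpositions of circuits}
\label{sec:proof}

\subsection{Ordered forms}

We start by describing circuits through inequalities. This is a version of the realization theorem for quantum combs \cite{GW,CDP}, which we prove since we need it in infinite dimensions.

By a \emph{form} we mean a positive semidefinite, possibly infinite matrix, viewed as a sesquilinear form on finite linear combinations of basis vectors. We define \emph{ordered} forms recursively. For zero sites they are the numbers in $[0,1]$. If $k$ is the last site in the order $\sigma$, a form $W$ on $\cD$ is $\sigma$-ordered if there is a form $R$ with
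\begin{equation}
W\le R\tens\id_{\cO_k}
\label{eq:ord}
\end{equation}
such that $\trc_{\cI_k}R$ converges and is ordered for the induced order of the other sites. By induction the $\sigma$-ordered forms make up a convex set, and any form below one of them belongs to it.

\begin{lem}
\label{lem:ord}
A linear map $T$ from $\cD$ to a Hilbert space is a circuit of order $\sigma$ if and only if the form $|Tx|^2$ is $\sigma$-ordered. The $\sigma$-ordered forms are a compact set for entrywise convergence.
\end{lem}

Both claims follow by induction, a circuit for zero sites being a vector of norm at most one. Let $W(x,x)=|Tx|^2$ satisfy (\ref{eq:ord}). Write $R(z,z)=|r(z)|^2$ with $r$ a linear map into a Hilbert space $\cR$. For $y$ belonging to the other sites put
\[
\Gamma'y\defeq\sum_i i\tens r(y\tens i)\in\cI_k\tens\cR .
\]
The form of $\Gamma'$ is $\trc_{\cI_k}R$, so $\Gamma'$ is a circuit. The map $y\tens x_k\mapsto x_k\Gamma'y$ sends $y\tens i\tens o$ to $o\tens r(y\tens i)$ and thus has the form $R\tens\id_{\cO_k}$. By (\ref{eq:ord}), $T$ is this map followed by a contraction, so it is a circuit. Conversely, the part of a circuit preceding its last site is a circuit $\Gamma'$ with values in $\cI_k\tens\cR$. The same formulas then define $r$ and $R$ and give (\ref{eq:ord}).

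The diagonal entries of $W$ and $R$ are bounded by those of $\trc_{\cI_k}R$, so all entries have modulus at most one. Given a sequence of ordered forms, pass to a subsequence along which $W$, $R$ and $\trc_{\cI_k}R$ converge entrywise, to $W_\infty$, $R_\infty$ and $W'$, say. Then $W_\infty\le R_\infty\tens\id$, and $\trc_{\cI_k}R_\infty\le W'$ by Fatou's lemma. By induction $W'$ is ordered. Hence so is $W_\infty$, and the lemma is proved.

\subsection{From circuits to probabilities}
\label{sec:easy}

Suppose that (\ref{eq:dom}) holds and that $\Phi$ is causal. Consider the Stinespring isometry $K=\sum_eK_e\tens e:\cI\to\cO\tens\cE$. It can be factored along any order of the sites, by the argument of \cite{ESW}. Take the order $1,\dots,n$ and let $K'$ be a minimal Stinespring isometry of $\Phi_n$, with environment $\cE_{n-1}$. Then $K'\tens\id_{\cI_n}$ is a minimal dilation of $\Phi_n\circ\trc_{\cI_n}$, and $K$ is another dilation of this channel. So $K=Y_n(K'\tens\id_{\cI_n})$ for an isometry $Y_n$. Iterating, $K=Y_n\cdots Y_1$ with isometries $Y_k:\cI_k\tens\cE_{k-1}\to\cO_k\tens\cE_k$, where $\cE_0=\C$ and $\cE_n=\cE$.

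Put $Y_k^m\defeq p_mY_kp_m$. Expanding in matrix units we find for the circuit (\ref{eq:circuit})
\begin{equation}
\sum_e\Gamma(Q_mK_e)\tens e=V_nY_n^mV_{n-1}\cdots V_1Y_1^mV_0 .
\label{eq:run}
\end{equation}
All factors are contractions, and $Y_k^m\to Y_k$ strongly. Hence (\ref{eq:run}) has norm at most one and converges to the final state of the experiment without cutoff. This holds for each order.

Now apply (\ref{eq:dom}) to $Q_mK_e$ and to $(Q_m-Q_{m'})K_e$, and sum over $e$. It follows that the vectors $\sum_eP_\cS Q_mK_e\tens e$ have norm square at most $\lambda$ and converge to a vector $\xi$. So $\cS$ is admissible, $\nu(\cS)\le\mu(\cS)$, and $Z^m_\Phi(\cA,\cS)\to|P_\cA\xi|^2$. By (\ref{eq:L}), the unnormalized state of the superposition after all tests is $\lambda^{-1/2}\xi$. The probability of passing and then finding $\cA$ is therefore $Z_\Phi(\cA,\cS)/\lambda$.

To finish the proof of (a) and (b) we have to establish (\ref{eq:dom}) with $\lambda=b_n\nu(\cS)<\infty$ for admissible $\cS$, and to estimate $b_n$.

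\subsection{A bound independent of the dimension}
\label{sec:finite}

In this subsection all spaces are finite-dimensional and forms are positive operators. A channel is represented by its Choi operator $J=\sum_e|K_e\rangle\langle K_e|$ on $\cH_{\partial M}$, so that the denominator of the rule is $\trc(P_\cS J)$.

\begin{lem}
\label{lem:finite}
Let $W\ge0$ satisfy $\trc(WJ)\le1$ for all causal channels $J$. Then $W\le\sum_\sigma\lambda_\sigma W_\sigma$, where $W_\sigma$ is $\sigma$-ordered, $\lambda_\sigma\ge0$ and $\sum_\sigma\lambda_\sigma=b_n$.
\end{lem}

The proof has four steps. The \emph{first step} is a standard duality argument, compare \cite{CE}. Let $\cL$ be the real space of Hermitian operators $J$ such that for each $k$ the operator $\trc_{\cO_k}J$ has the form $J_k\tens\id_{\cI_k}$. For such $J$ we have $\trc_\cO J=t(J)\id_\cI$ with a number $t(J)$. A positive element of $\cL$ is $t(J)$ times a causal channel. So the functional $t(J)-\trc(WJ)$ is nonnegative on the positive elements of $\cL$. Since $\cL$ contains the identity, Krein's extension theorem extends it to a positive functional $\trc(W'J)$ on all Hermitian operators. Replacing $W$ by $W+W'$ we may assume that $W$ is a process matrix, i.e.,
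\begin{equation}
W\ge0,\qquad\trc\big(W(J_1\tens\cdots\tens J_n)\big)=1\quad\mbox{for all channels }J_1,\dots,J_n .
\label{eq:pm}
\end{equation}

The \emph{second step} uses one of the constraints of \cite{Araujo}. Let $D_k$ be the map that takes the partial trace over $\cO_k$ and then tensors with $\id_{\cO_k}/\dim\cO_k$. The $D_k$ are commuting orthogonal projections on the Hermitian operators, and they preserve positivity. The range of $\prod_k(1-D_k)$ is spanned by products $E_1\tens\cdots\tens E_n$ of Hermitian operators with $\trc_{\cO_k}E_k=0$. Each such $E_k$ is a multiple of the difference of the two channels $\id/\dim\cO_k\pm\epsilon E_k$, for small $\epsilon$. By (\ref{eq:pm}), $W$ is orthogonal to these products. So $\prod_k(1-D_k)W=0$. For a set $X$ of sites write $D_X\defeq\prod_{k\in X}D_k$. Expanding the product and dropping the negative terms yields
\begin{equation}
W\le B\defeq\sum_{\#X\ \mathrm{odd}}D_XW .
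\label{eq:ie}
\end{equation}
Write $D_XW=R_X\tens\id_{\cO_X}$ and $W_X\defeq\trc_{\cI_X}R_X$, where $\cI_X$ and $\cO_X$ are the tensor products over $X$. Choosing $J_k=\id/\dim\cO_k$ for $k\in X$ in (\ref{eq:pm}) shows that $W_X$ is a process matrix for the sites outside $X$. If an operator $G$ acts only on those sites, then
\begin{equation}
GW_XG^*\ \mbox{is ordered}\quad\Longrightarrow\quad G(D_XW)G^*\ \mbox{is ordered}.
\label{eq:lift}
\end{equation}
Indeed, the second operator is $GR_XG^*\tens\id_{\cO_X}$ and the first is $\trc_{\cI_X}(GR_XG^*)$. Append the sites of $X$ to the order and apply the definition (\ref{eq:ord}), with equality, once for each of them.

The \emph{third step} is the following claim. \emph{For a process matrix $W$ on $n$ sites there are operators $G_1,\dots,G_{c_n}$ with sum $\id$ such that each $G_jWG_j^*$ is ordered, for some order depending on $j$.}

For $n=0$ we have $W=1$ and take $G_1=1$. For $n\ge1$ and $\#X$ odd put $H_X\defeq(D_XW)B^{-1}$, the inverse being taken on the support of $B$. From $W\le B$ and $D_XW\le B$ we get
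\begin{equation}
H_XWH_X^*\le(D_XW)B^{-1}(D_XW)\le D_XW .
\label{eq:H}
\end{equation}
The $H_X$ sum to the projector onto the support of $B$. Add the projector onto the kernel of $B$ to one of them. Since $W$ vanishes on this kernel, (\ref{eq:H}) remains true, and now $\sum_XH_X=\id$. By induction there are operators $G_{X,j}$, $1\le j\le c_{n-\#X}$, as in the claim for $W_X$. The products $G_{X,j}H_X$ are $c_n$ in number and have sum $\id$. By (\ref{eq:H}),
\[
(G_{X,j}H_X)\,W\,(G_{X,j}H_X)^*\le G_{X,j}(D_XW)G_{X,j}^* .
\]
The right hand side is ordered by (\ref{eq:lift}), hence so is the left hand side. This proves the claim.

The \emph{fourth step} is the Cauchy-Schwarz inequality. As $\sum_jG_{X,j}=\id$, it gives $D_XW\le c_{n-\#X}\sum_jG_{X,j}(D_XW)G_{X,j}^*$. Together with (\ref{eq:ie}),
\[
W\le\sum_{\#X\ \mathrm{odd}}c_{n-\#X}\sum_{j=1}^{c_{n-\#X}}G_{X,j}(D_XW)G_{X,j}^* .
\]
This is a combination of ordered forms with total weight $b_n$. Collecting the terms with the same order, by convexity, proves the lemma.

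To estimate $b_n$, define $\alpha>0$ by $\sinh(1/\alpha)=1$. The recursion gives inductively $c_n/n!\le\sum_{j\ \mathrm{odd}}\alpha^{n-j}/j!\le\alpha^n$. Hence $b_n\le c_n^2\le\alpha^{2n}(n!)^2$, and $\alpha^2=1/\ln^2(1+\sqrt2)<1.29$.

\subsection{Removing the cutoff}

We return to arbitrary dimensions. Let $\nu_m$ be the maximum of $\trc(Q_mP_\cS Q_mJ)$ over the causal channels $J$ of the sites truncated by $p_m$. Take a maximizing channel and precede it at each site by the channel
\[
\tau\mapsto p_m\tau p_m+\trc\big((\id-p_m)\tau\big)\,|1\rangle\langle1| .
\]
This gives a causal channel $\Psi_m$ of the full sites. Its Kraus operators include those of the maximizer, extended by zero, and these are unaffected by $Q_{m'}$ for $m'\ge m$. Thus $Z^{m'}_{\Psi_m}(\cS)\ge\nu_m$ for all $m'\ge m$. In particular, $\bar\nu\defeq\sup_m\nu_m\le\nu(\cS)$. Taking $J$ proportional to the identity shows that $\bar\nu>0$.

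Let $\cS$ be admissible. Then $\bar\nu$ is finite. Otherwise we could choose $m_j$ with $\nu_{m_j}\ge4^j$, and the causal channel $\Phi=\sum_{j\ge1}2^{-j}\Psi_{m_j}$ would satisfy $Z^m_\Phi(\cS)\ge2^j$ for $m\ge m_j$. Lemma~\ref{lem:finite} now gives, for each $m$,
\[
Q_mP_\cS Q_m\le\sum_\sigma\lambda^m_\sigma W^m_\sigma,\qquad\sum_\sigma\lambda^m_\sigma=b_n\bar\nu .
\]
Extended by zero, the $W^m_\sigma$ are ordered forms for the full sites. By Lemma~\ref{lem:ord} there is a subsequence along which all weights converge and all forms converge to the forms of circuits $\Gamma_\sigma$. For $x\in\cD$ we have $Q_mx=x$ when $m$ is large. In the limit we obtain (\ref{eq:dom}) with $\lambda=b_n\bar\nu$. By Section~\ref{sec:easy}, $\nu(\cS)$ is then finite, and we may increase the weights until $\lambda=b_n\nu(\cS)$. This completes the proof of parts (a) and (b) of Theorem~\ref{thm:main}.

\section{Limits of the correspondence}

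\subsection{The growth of the constant}
\label{sec:lower}

We prove part (c) with a quantum switch. Let $r=n-2$ and $N=r!$, and number the sites $0,\dots,r+1$. For $1\le k\le r$ take $\cI_k=\cO_k=\C^d$. Further, take $\cI_0=\cO_{r+1}=\C$, $\cO_0=\C^N$ and $\cI_{r+1}=\C^N\tens\C^d$. Label the basis of $\C^N$ by the permutations $\pi$ of $1,\dots,r$, and let $\omega=d^{-1/2}\sum_ii\tens i$. Define the unit vector $u_\pi\in\cH_{\partial M}$ as the tensor product of
\begin{itemize}
\item the vector $|\pi\rangle$ in both copies of $\C^N$, and the first basis vector in $\cI_{\pi(1)}$,
\item the vector $\omega$ in $\cO_{\pi(k)}\tens\cI_{\pi(k+1)}$ for $1\le k<r$, and in the product of $\cO_{\pi(r)}$ with the factor $\C^d$ of $\cI_{r+1}$.
\end{itemize}
Let $\cS$ be spanned by $u=\sum_\pi u_\pi$. Note that $|u|^2=N$.

We first bound $\nu(\cS)$. Since $\cO_{r+1}=\C$, a causal channel has the form $J=J'\tens\id_{\cI_{r+1}}$. Moreover,
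\[
Nd^r\,\trc_{\cI_{r+1}}P_\cS=\sum_\pi|\pi\rangle\langle\pi|_{\cO_0}\tens W_\pi,
\]
where $W_\pi$ is the form of the circuit that passes one system through the sites $\pi(1),\dots,\pi(r)$. The operators $J_\pi=\langle\pi|J'|\pi\rangle$ are positive elements of the space $\cL$ for the sites $1,\dots,r$, and $\sum_\pi t(J_\pi)=1$. By (\ref{eq:run}), $\trc(W_\pi J_\pi)\le t(J_\pi)$. Hence $\nu(\cS)\le1/(Nd^r)$.

Now let $\Gamma$ be a circuit for any order $\sigma$ of all $n$ sites, with form $W$. We claim that $|\Gamma u_\pi|^2\le d^r$, and that $|\Gamma u_\pi|^2\le d^{r-2}$ unless $\sigma$ orders the sites $1,\dots,r$ as $\pi$ does. If $k$ is the last site and $Y\ge0$ satisfies $\trc_{\cO_k}Y=Y'\tens\id_{\cI_k}$, then (\ref{eq:ord}) gives
\[
\trc(WY)\le\trc\big((\trc_{\cI_k}R)\,Y'\big).
\]
This lets us remove the sites from last to first. Take $Y=|\pi\rangle\langle\pi|_{\cO_0}\tens\id\ge|u_\pi\rangle\langle u_\pi|$. Each of the sites $1,\dots,r$ contributes a factor $d$ and the other two a factor $1$. This is the first bound. If $\sigma$ disagrees with $\pi$, there is a $k$ such that $\pi(k+1)$ precedes $\pi(k)$ in $\sigma$. Include in $Y$ the factor $|\omega\rangle\langle\omega|$ on $\cO_{\pi(k)}\tens\cI_{\pi(k+1)}$, which preserves $Y\ge|u_\pi\rangle\langle u_\pi|$. Site $\pi(k)$ is removed while $\pi(k+1)$ is still present, and it now contributes $1/d$ in place of $d$. This is the second bound.

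By the triangle inequality $|\Gamma u|\le d^{r/2}(1+N/d)$. Inserting $x=u$ into (\ref{eq:dom}) gives $N\le\lambda\,d^r(1+N/d)^2$. Therefore
\[
\frac{\mu(\cS)}{\nu(\cS)}\ge\frac{N^2}{(1+N/d)^2},
\]
and part (c) follows as $d\to\infty$.

The example also shows that the superposition is needed. If some $\pi$ agrees with none of the orders used in (\ref{eq:dom}), inserting $x=u_\pi$ gives $1/N\le\lambda\,d^{r-2}$, so that $\lambda\ge d^2\nu(\cS)$.

\subsection{Independent unitary dynamics}

In view of Proposition~\ref{prop:one} one might hope to replace causal channels by products of unitaries, at the price of letting circuits traverse a site backwards, i.e., with $x_k$ transposed. No bound independent of the dimension is then possible, already for $n=2$. The example adapts Varopoulos' construction of commuting contractions \cite{Var}. A related failure of Grothendieck type inequalities is shown in \cite{BP}.

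Let all four spaces be $\C^d$ with $d=2^l$. Let $\gamma_1,\dots,\gamma_l$ be the real symmetric anticommuting Jordan-Wigner matrices for which $(\gamma_k)_{ij}=\pm1$ if the bit strings $i,j$ differ exactly in bit $k$, and $(\gamma_k)_{ij}=0$ otherwise. With $e_i\defeq|i\rangle\langle i|$, let $\cS$ be spanned by the orthonormal vectors
\[
s_k=d^{-1/2}\sum_{i,j}(\gamma_k)_{ij}\,e_i\tens e_j .
\]
For a unit vector $z\in\C^l$, separating real and imaginary parts gives $\|\sum_kz_k\gamma_k\|\le\sqrt2$. The diagonal of a unitary is a vector of norm at most $\sqrt d$. Hence $|P_\cS(U_1\tens U_2)|^2\le2d$ for all unitaries $U_1,U_2$.

Take an auxiliary space with ON-basis $v,g_i,h_j,f_k$ and put $v_{ij}=\sum_k(\gamma_k)_{ij}f_k$. Define $X_iv=g_i$, $X_ih_j=v_{ij}$, $Y_jv=h_j$ and $Y_jg_i=v_{ij}$, all other basis vectors being sent to zero. These operators are partial isometries, and $X_iY_jv=Y_jX_iv=v_{ij}$. Insert the contractions $\sum_ie_i\tens X_i$ and $\sum_je_j\tens Y_j$ at the two sites of a circuit $\Gamma$. For either order we find $|\sum_{i,j}\Gamma(e_i\tens e_j)\tens v_{ij}|\le1$, and transposition does not affect the $e_i$. On the other hand,
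\[
\sum_{i,j}P_\cS(e_i\tens e_j)\tens v_{ij}=\sqrt d\,\sum_ks_k\tens f_k
\]
has norm square $ld$. Applying (\ref{eq:dom}) to each component in the auxiliary space gives $\lambda\ge ld$, even if backward traversal is allowed. This exceeds the largest denominator for products of unitaries by a factor of at least $l/2$.

\section{Consequences for theories without a background time}

\subsection{Indefinite causal order}

In quantum gravity one does not expect the sites to come with a causal order, and process matrices were introduced to describe what is then logically possible. The second to fourth steps of Section~\ref{sec:finite} apply to any process matrix $W$ on $n$ sites. Completing the contractions to isometries, we get $W\le b_nW_{\mathrm{mix}}$, where $W_{\mathrm{mix}}$ is a convex combination of process matrices with a fixed order. This has three consequences, valid in every finite dimension:
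\begin{itemize}
\item $W$ can be simulated by a superposition of fixed orders with success probability $1/b_n$, whatever the parties do at the sites.
\item In a task with nonnegative payoffs the expected payoff is $\trc(WY)$ for some $Y\ge0$. It is thus at most $b_n$ times what a fixed order can achieve.
\item The generalized robustness of causal nonseparability \cite{Araujo} is at most $b_n-1$, since $b_nW_{\mathrm{mix}}-W$ is $b_n-1$ times a process matrix.
\end{itemize}

\subsection{Graviton scattering}

In the scenario of \cite{Oe:prob} a semiclassical sector of the state space of a 3-sphere is supposed to factorize into in- and out-states. If this factorization is taken to be exact, we have a single site. Proposition~\ref{prop:one} then describes the preparations that can be used whatever the unitary scattering operator turns out to be.

It also tells us in what sense they are small. Given $\epsilon>0$, let $p$ and $q$ be the spectral projectors of $a$ and $b$ for the eigenvalues above $\epsilon^2/2$. Each has rank at most $2\kappa/\epsilon^2$. For $x\in\cS$ and $y=(\id-q)x(\id-p)$, inequality (\ref{eq:one}) gives $|y|^2=\langle P_\cS y,x\rangle\le\epsilon|y||x|$. Hence
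\[
|(\id-q)\,x\,(\id-p)|\le\epsilon|x|\qquad\forall x\in\cS .
\]
Up to $\epsilon$, every element of $\cS$ is a sum of two terms, one with its in-state and one with its out-state in a fixed finite-dimensional space. For example, knowing only the numbers of incoming and outgoing gravitons, both nonzero, is not enough if the one-graviton spaces are infinite-dimensional.

Two limitations remain:
\begin{itemize}
\item Apart from Proposition~\ref{prop:gleason}, our results need the splitting of each site into an incoming and an outgoing factor. This is not expected to hold for the full state space of quantum gravity.
\item The optimal constant in Theorem~\ref{thm:main} lies between $((n-2)!)^2$ and $1.29^n(n!)^2$, so its logarithm is $2n\ln n+O(n)$. We have not determined its exact value for any $n\ge2$.
\end{itemize}

\end{document}
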